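# Capacity of the range of random walk: The second order term in dimension three

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the leading correction to the Brownian scaling limit of the capacity of a random walk range in dimension three. It lives on the scale $n^{1-\xi/2}$, where $\xi=\xi(2,2)\in(1,2)$ is a Brownian intersection exponent. The correction is one universal functional of the Brownian path, multiplied by a constant that carries all dependence on the step distribution and on any fixed thickening of the range. The same functional gives the exact order $\varepsilon^{\xi-1}$ of the mean excess capacity of a thin Wiener sausage, and the almost sure limit of the rescaled excess.

## 1. Introduction and Main Results

For simple random walk (SRW) $(S_m)$ on $\mathbb Z^d$, $d\ge3$, the capacity of a finite set $V$ is $\mathrm{Cap}(V)=\sum_{x\in V}P^x(\tau_V=\infty)$, where $\tau_V$ is the first positive time in $V$. When $d\ge4$, the capacity of the range $\mathcal R_n=\{S_1,\dots,S_n\}$ is understood to second order. It obeys a strong law [JO68, ASS19], with Gaussian fluctuations for $d\ge5$ [ASS18, S20] and non-Gaussian ones for $d=4$ [ASS19]. Dembo and Okada [DO24] obtained its laws of the iterated logarithm for all $d\ge3$.

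For $d=3$ only the first order has been identified. Let $W$ be Brownian motion with covariance $I/3$, and let $\mathrm{Cap}_W$ be the capacity for its Green's function $3/(2\pi|x|)$. Chang [Ch17] proved that
$$
n^{-1/2}\,\mathrm{Cap}(\mathcal R_n)\Longrightarrow \mathrm{Cap}_W(W[0,1]). \tag{1.1}
$$
A guiding principle in these works is that the capacity of the range in dimension $d$ behaves like its volume in dimension $d-2$. A one-dimensional range can be coupled to a Brownian one with error $O(\log n)$, so the principle suggests that $\mathrm{Cap}(\mathcal R_n)$ has no second term of polynomial size. It was shown in [DO24] that for $d=3$ the principle fails at exceptional times, by a factor $\log\log\log n$. Here we find a second term of polynomial size at typical times, with a non-trivial critical exponent.

To define this exponent, take four independent Brownian motions $X^1,X^2,Y^1,Y^2$, which we call *arms*. We say that they *meet* if some $X^i$ intersects some $Y^j$. Let $q(t)$ be the supremum, over starting points on the unit sphere, of the probability that the arms stopped at radius $e^t$ do not meet. By submultiplicativity there is $\xi=\xi(2,2)$ such that, for every $\theta>0$,
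$$
e^{-\xi t}\le q(t)\le C_\theta\, e^{-(\xi-\theta)t}. \tag{1.2}
$$
Lawler proved that $\xi(2,1)=1$ [La89], and that the non-negative, non-decreasing function $\lambda\mapsto\xi(2,\lambda)$ is strictly concave on $(0,\infty)$ [La98]. Hence $1<\xi<2$. We put
$$
\omega:=\xi-1\in(0,1),\qquad \beta:=1-\xi/2\in(0,1/2).
$$
The simulations of [SLLLD] give $\omega\approx0.71$ and $\beta\approx0.145$. Our first result, on the Wiener sausage, constructs the universal functional. Balls $\mathbb B(x,r)$ are closed.

**Theorem 1.1.** *Let $D(\varepsilon):=\mathrm{Cap}_W(W[0,1]+\mathbb B(0,\varepsilon))-\mathrm{Cap}_W(W[0,1])$. There are $\delta>0$ and a functional $M\ge0$ of $W[0,1]$, with $0<EM<\infty$, such that $\varepsilon^{-\omega}D(\varepsilon)\to M$ almost surely as $\varepsilon\downarrow 0$, and*
$$
E\,|\varepsilon^{-\omega}D(\varepsilon)-M|\le C\varepsilon^{\delta},\qquad 0<\varepsilon\le 1 .
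$$

Write $M_n$ for the same limit with $W[0,n]$ in place of $W[0,1]$. By scaling, $M_n\stackrel d=n^\beta M$.

From now on $S$ is any symmetric random walk with covariance $I/3$ whose finitely many possible steps generate a lattice $\Lambda\subset\mathbb R^3$. Let $\mathsf v$ be the covolume of $\Lambda$, let $U$ consist of $0$ and the possible steps, and set $\mathrm{Cap}(V):=\mathsf v\sum_{x\in V}P^x(\tau_V=\infty)$. Up to a linear map this covers all symmetric, irreducible, finite range walks on $\mathbb Z^3$. For SRW, $\mathsf v=1$. Here is our main result.

**Theorem 1.2.** *There is $\delta>0$ and, for each finite non-empty $A\subset\Lambda$, a constant $\kappa(A)\in\mathbb R$, such that*
$$
E\,\big|\,\mathrm{Cap}(\mathcal R_n+A)-\mathrm{Cap}_W(W[0,n])-\kappa(A)M_n\,\big|\le C_A\,n^{\beta-\delta} \tag{1.3}
$$
*under every coupling with $P(\max_{k\le n}|S_k-W_k|>(\log n)^2)\le n^{-10}$. Moreover $\kappa(A+U)>\kappa(A)$, and $\kappa(\Lambda\cap\mathbb B(0,r))=r^\omega+o(1)$ as $r\to\infty$.*

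Such couplings exist for all large $n$, by (2.1) below. Since $M\ge0$, the upper bound on the Wasserstein distance $\mathcal W_1$ given by (1.3) matches the lower bound given by the difference of means. This yields the following.

**Corollary 1.3.** *With $a:=E\,\mathrm{Cap}_W(W[0,1])$,*
$$
E\,\mathrm{Cap}(\mathcal R_n+A)=a\sqrt n+\kappa(A)\,EM\;n^{1-\xi/2}+O(n^{1-\xi/2-\delta}),
$$
$$
\mathcal W_1\big(n^{-1/2}\mathrm{Cap}(\mathcal R_n+A),\,\mathrm{Cap}_W(W[0,1])\big)=\big(|\kappa(A)|\,EM+O(n^{-\delta})\big)\,n^{-(\xi-1)/2}.
$$

**Remark 1.4.** Among the sets $\mathcal R_n,\ \mathcal R_n+U,\ \mathcal R_n+U+U,\dots$ at most one has a vanishing constant. For all the others, $n^{-(\xi-1)/2}$ is the exact rate in (1.1). We do not prove that the unthickened SRW range is not the exception. For it, (1.3) and the rate $O(n^{-(\xi-1)/2})$ hold, but the constant could be zero.

The exponent has a simple explanation. Capacity measures the independent paths from infinity that hit a set. Microscopic details matter only for a path that passes close to some $S_s$ and may or may not hit the range there. The two halves of that path must then avoid the two halves of the range, which has probability about $n^{-\xi/2}$, and there are $n$ choices of $s$. The inequality $\xi>1$ makes the total smaller than $\sqrt n$. The inequality $\xi<2$ makes the sum over $s$ self-averaging, and makes it dominate the error of strong approximation.

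In the language of physics, $\omega$ is a correction-to-scaling exponent. The link between the moments of harmonic measure on a random walk and the exponents $\xi(2,m)$ goes back to Cates and Witten [CW87]. Corrections to scaling for the related hydrodynamic radius of polymers are studied in [DRSK02]. The closest rigorous work, besides [Ch17], is the convergence of non-intersecting Brownian paths to an invariant measure [La98, LV12], and the construction of the Minkowski content of cut points [HLLS22]. The idea of building a limit by showing that different local counts are asymptotically proportional comes from the work of Garban, Pete and Schramm on pivotal measures [GPS13].

**Open problem 1.5.** Determine the sign of $\kappa(\{0\})$ for SRW, and decide whether $P(M>0)=1$.

The paper is organized as follows. Section 2 shows that arms which do not meet are unlikely to come close to each other far from their origin. Section 3 proves that four Brownian arms forget their initial configuration at a polynomial rate. Section 4 combines these facts into the key Proposition 4.1: any two thickenings of the path add proportional amounts of capacity. Theorems 1.1 and 1.2 are deduced from it in Sections 5 and 6.

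## 2. Near misses of independent paths

We treat together the *lattice model*, whose process is $S_u:=S_{\lfloor u\rfloor}$, and the *Brownian model*, whose process is $W$. In Sections 2 and 4, Cap denotes the capacity of the model at hand. Constants may depend on the walk, and we omit integer parts.

A quantity is *negligible* if it decays faster than every power of $n$. We write $x\lesssim y$ if $x\le C_\theta n^\theta y$ for every $\theta>0$. By the multidimensional Komlós–Major–Tusnády theorem [Z98], for each $T\ge2$ there is a coupling with
$$
P\big(\max_{k\le T}|S_k-W_k|>C\log T+x\big)\le Ce^{-x/C},\qquad x\ge0. \tag{2.1}
$$

The first two lemmas are variants of results in [La96] and [BL90]. We prove them in the form we need.

**Lemma 2.1.** *For each $\alpha>0$ there are $c,C>0$ with the following property. Let $X,Y$ be independent copies of the process and let $1\le b\le\sqrt t$. Outside an event of $X$-probability $C(b^2/t)^\alpha$, every $z$ within distance $b$ of $X[0,t]$ satisfies*
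$$
P^z\big(Y[0,t]\cap X[0,t]=\emptyset\,\big|\,X\big)\le C(b^2/t)^c .
$$

*Proof.* We may assume that $R:=\sqrt t/b$ is large. Put $r_j:=8^jbR^{1/4}$ and $k:=\lfloor\log_8R^{1/2}\rfloor$. Consider the $O(R^2)$ times $u\in b^2\mathbb Z\cap[0,t]$. From each $u$, run $X$ in a time direction in which a duration $t/2$ is available. Except with probability $CR^2e^{-c\sqrt R}$, every relevant $z$ lies within $r_0$ of some $X_u$, and each of these runs leaves $\mathbb B(X_u,r_k)$ within time $t/2$.

Fix $u$. For $j<k$, let $\Gamma_j$ be the piece of the run from its exit of $\mathbb B(X_u,r_j)$ until it has moved a further distance $r_j/2$. The variables $\mathrm{Cap}(\Gamma_j)$ are independent. With probability $1-O(a)$ the piece lasts at least $ar_j^2$. The normalized occupation measure of a path of that duration has mean Green energy at most $C/(\sqrt a\,r_j)$, and the capacity is at least the inverse energy. So by Markov's inequality, $P(\mathrm{Cap}(\Gamma_j)<\epsilon r_j)$ is as small as we wish once $\epsilon$ is small and $R$ is large. For suitable $\epsilon=\epsilon(\alpha)$, at least $k/2$ indices therefore satisfy $\mathrm{Cap}(\Gamma_j)\ge\epsilon r_j$, except with probability $CR^{-2\alpha-2}$.

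Take such an index $j$. The Green's function of $\mathbb B(X_u,r_{j+1})$ is at least $c/r_j$ on $\mathbb B(X_u,2r_j)\supset\Gamma_j$. By the last exit decomposition, $Y$ started in $\mathbb B(X_u,2r_j)$ hits $\Gamma_j$ before leaving $\mathbb B(X_u,r_{j+1})$ with probability at least $c\epsilon$. Hence $Y$ reaches radius $r_k$ without hitting $X[0,t]$ with probability at most $(1-c\epsilon)^{k/2}$. It fails to reach that radius by time $t$ with probability at most $Ce^{-c\sqrt R}$. $\square$

Let $\tau$ be the first time that $Y$ is within $b$ of $X[0,t]$. By the strong Markov property there is $c_1\in(0,1]$ such that, for arbitrary starting points,
$$
P\big(\tau<\infty,\ Y[\tau,\tau+t]\cap X[0,t]=\emptyset\big)\le C(b^2/t)^{c_1}. \tag{2.2}
$$

We now use the word *arms* in both models.

**Lemma 2.2.** *Four arms started in $\mathbb B(0,r)$, $r\ge1$, and stopped on leaving $\mathbb B(0,R)$, fail to meet with probability at most $C_\theta(r/R)^{\xi-\theta}$, for every $\theta>0$.*

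*Proof.* In the Brownian model this is (1.2). In the lattice model, fix $L$ so large that $2q(\log(L/4))\le L^{-\xi+\theta}$. Start the walks in $\mathbb B(0,2r)$ and couple them to Brownian arms, with error $o(r)$ up to time $Tr^2$.

Suppose the Brownian arms meet inside $\mathbb B(0,Lr/2)$ before leaving that ball. Then the walks come within $o(r)$ of each other. Apply (2.2) to each of the $T/\epsilon$ pieces of duration $\epsilon r^2$ of the $X$-arms. It shows that the walks meet before leaving $\mathbb B(0,Lr)$, up to a probability that vanishes as $r\to\infty$, then $\epsilon\to0$, then $T\to\infty$.

So for large $r$ the walks reach radius $Lr$ without meeting with probability at most $L^{-\xi+\theta}$. Iterate this bound. $\square$

In the next lemma, $X^i$ is restricted to $[0,n_i]$, where $m\le n_i\le n$, while the $Y$-arms run forever. Let $\mathsf N(t_1)$ be the event that $X^i_u\ne Y^j_v$ for all $i,j$ and all $u,v\ge t_1$. Let $\mathsf{Near}(t,\eta)$ be the event that, for some $i,j,u,v$,
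$$
t\le u\vee v\le n^{20}\qquad\text{and}\qquad |X^i_u-Y^j_v|\le\eta\sqrt{u\vee v}.
$$

**Lemma 2.3.** *There is $c>0$ such that, for $1\le t_1\le m$, arms started in $\mathbb B(0,\sqrt{t_1})$, and $\sqrt{t_1/t}\le\eta\le1$,*
$$
P(\mathsf N(t_1))\lesssim(t_1/m)^{\xi/2},\qquad P\big(\mathsf N(t_1)\cap\mathsf{Near}(t,\eta)\big)\lesssim(t_1/m)^{\xi/2}\,\eta^{c}.
$$

*Proof.* Up to a negligible event, for all $T\in[t_1,4n^{20}]$ each arm stays in $\mathbb B(0,\sqrt T\log n)$ until time $T$. Let $t_1\le a\le a'\le m$, and condition on a past at time $a$ that obeys this bound. If $a'\ge2a$, the arms leave $\mathbb B(0,\sqrt{a'}/\log n)$ during $[a,a']$, again up to a negligible event. So Lemma 2.2 gives
$$
P(\text{the arms restricted to }[a,a']\text{ do not meet}\mid\text{past})\lesssim(a/a')^{\xi/2}, \tag{2.3}
$$
which is trivial if $a'<2a$. This proves the first bound.

For the second bound we may take $\eta$ small. Put $L:=\eta^{-c_1/(1+c_1)}$. It suffices to treat pairs with $u\vee v\in[T/2,T]$, for each of $O(\log n)$ dyadic values $T\ge t$. Note that $T/(2L)\ge t_1$.

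Suppose first that $u\wedge v\ge T/L$. Condition on the past at time $T/(2L)$, and apply (2.2) with $b=\eta\sqrt T$ to the piece $X^i[T/(2L),T\wedge n_i]$. This piece has duration between $T/(2L)$ and $T$. So a near miss with no meeting during $[T/(2L),2T]$ has conditional probability at most $C(\eta^2L)^{c_1}$. Use (2.3) on the parts of $[t_1,m]$ before and after this time window. The resulting bound is $\lesssim(t_1/m)^{\xi/2}L^{\xi/2}(\eta^2L)^{c_1}\le(t_1/m)^{\xi/2}\eta^{c_1}$.

Suppose next that $u\wedge v<T/L$. Then some arm visits $\mathbb B(0,2\sqrt{T/L}\log n)$ during $[T/2,T]$. Given the past at time $T/4$, this has probability at most $CL^{-1/2}\log n$. Using (2.3) before and after $[T/4,T]$ gives the bound $\lesssim(t_1/m)^{\xi/2}L^{-1/2}$. $\square$

## 3. A spectral gap for four Brownian arms

For two arms, exponential convergence to an invariant measure is proved in [LV12] by coupling. We need four arms, and we use a transfer operator, as is done for the analyticity of intersection exponents in [LSW02, GLLLL].

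A *state* $\gamma=(K,K',x)$ consists of two compact, possibly empty, subsets of $\mathbb B(0,1)$ and four points $x_i$ on the unit sphere. Run Brownian arms from the $x_i$ until they reach radius $e^t$. Let $\Gamma$ be the union of the two $X$-traces and $\Gamma'$ the union of the two $Y$-traces. We say that the arms *survive* if $\Gamma\cap\Gamma'=\Gamma\cap K'=\Gamma'\cap K=\emptyset$. Let $\gamma_t$ be the state formed by $K\cup\Gamma$, $K'\cup\Gamma'$ and the endpoints, scaled by $e^{-t}$. Then
$$
T_tf(\gamma):=E_\gamma[f(\gamma_t);\text{ survival}]
$$
defines a positive semigroup with $\|T_t1\|_\infty=q(t)$.

Let $\pi_k\gamma$ be obtained by removing from $K$ and $K'$ all points of norm less than $e^{-k}$. Put
$$
\mathrm{osc}_kf:=\sup\{|f(\gamma)-f(\gamma')|:\pi_k\gamma=\pi_k\gamma'\},\qquad [f]:=\sup_{k\ge0}e^{k/2}\mathrm{osc}_kf .
$$
Let $\mathcal H$ be the Banach space of Borel functions with $\|f\|:=\|f\|_\infty+[f]<\infty$. Finally, let $\Sigma_\delta$ be the set of states in which each $x_i$ is at distance at least $\delta$ from the other three points and from the set of the opposite type.

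**Proposition 3.1.** *There are $c_0>0$, a non-negative $h\in\mathcal H$ and a positive linear functional $\nu$ on $\mathcal H$ such that, for all $k\in\mathbb N$ and $f\in\mathcal H$,*
$$
\|T_kf-e^{-\xi k}\nu(f)h\|\le Ce^{-(\xi+c_0)k}\|f\| .
$$
*Moreover, for each $\delta>0$ there is $c_\delta>0$ such that $T_t1\ge c_\delta e^{-\xi t}$ on $\Sigma_\delta$ for all $t>0$.*

*Proof.* **Step 1: quasi-compactness.** We first claim that
$$
P\big(\Gamma\cap\Gamma'=\emptyset,\text{ and some arm, continued forever, visits }\mathbb B(0,e^{-k})\big)\le8e^{-k}q(t). \tag{3.1}
$$
If the visit precedes the time at which that arm reaches radius $e^t$, restart the arm at its next visit to the unit sphere, as in [LV12]. Otherwise apply the Markov property at radius $e^t$. Each case contributes at most $e^{-k}q(t)$ per arm.

Now use the same arms for two states with the same image under $\pi_k$. By (3.1),
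$$
\mathrm{osc}_k(T_tf)\le q(t)\big(\mathrm{osc}_{k+t}f+8e^{-k}\|f\|_\infty\big). \tag{3.2}
$$
Hence $q(t)\le\|T_t\|\le9q(t)$, and the spectral radius of $T_t$ on $\mathcal H$ is $e^{-\xi t}$.

For $t\ge2$ put $Qf:=T_t(f\circ\pi_{t-1})$. By (3.2), $Q$ maps bounded functions into $\mathcal H$ with $\|Qf\|\le9q(t)\|f\|_\infty$. Applying (3.2) to $f-f\circ\pi_{t-1}$ gives $\|T_t-Q\|\le Ce^{-t/2}q(t)$.

The state $\pi_{t-1}\gamma_t$ depends only on the arms after they first reach radius $e$. By Harnack's inequality, its law is at most $C$ times a probability measure $\mathsf m$ that does not depend on $\gamma$. So $Qf(\gamma)=\int f\,k_\gamma\,d\mathsf m$ with $0\le k_\gamma\le C$.

A bounded sequence $f_j$ has a subsequence converging weakly in $L^2(\mathsf m)$. Along it, $Qf_j$ converges pointwise and boundedly, so $Q^2f_j$ converges uniformly, and $Q^3f_j$ converges in $\mathcal H$. Thus $Q^3$ is compact. Since $\|T_{3t}-Q^3\|\le Ce^{-t/2}q(t)^3$, the essential spectral radius of $T_s$ is at most $e^{-(\xi+1/6)s}$ for every $s>0$.

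**Step 2: a lower bound on eigenfunctions.** Fix $s>0$, and let $u\in\mathcal H$ be non-negative and non-zero with $T_su=e^{-\xi s}u$. We claim that
$$
\inf_{\Sigma_\delta}u>0\qquad\text{for every }\delta>0. \tag{3.3}
$$
Pick $\gamma^*$ with $u(\gamma^*)>0$, and a large $t\in s\mathbb N$. We have $T_tu(\gamma^*)=e^{-\xi t}u(\gamma^*)$ and $q(t)\le e^{-\xi t+t/4}$. So with positive probability the arms survive and $u(\gamma_t)\ge e^{-t/4}u(\gamma^*)$. For large $t$ this exceeds $2\,\mathrm{osc}_{t-1}u$.

Keep only the arms after they first reach radius $e$. We obtain a set $G$ of non-meeting quadruples of paths, which has positive probability under uniform starting points. It has the property that $u\ge c>0$ at every state whose image under $\pi_{t-1}$ is produced by a quadruple in $G$.

Brownian paths miss the origin. After shrinking $G$ and dilating it, we may therefore assume that its paths start at radius $L$, avoid $\mathbb B(0,4)$, and end at radius $e^{t'}$ with $t'\in s\mathbb N$.

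Fix four distinct points $y_i$ at radius 3. Given the starting points $z_i$ of a quadruple, choose disjoint polygonal lines from $y_i$ to $z_i$. We take them inside the shell between radii 3 and $L$, starting and ending radially, and depending only on $(z_i)$. Lines are polar, so almost surely each line avoids the two paths of the opposite type. Shrinking $G$ again, we may assume that all these distances are bounded below and that the lines have boundedly many segments.

For $\gamma\in\Sigma_\delta$, give arm $i$ the following route: radially from $x_i$ to $2x_i$, then to $y_i$ within the shell between radii 2 and 3, then along its line. By compactness, the four routes can be chosen with lengths bounded above and mutual distances bounded below, in terms of $\delta$ and $G$ only.

The exit density of $\mathbb B(0,L)$ is bounded below. Conditioned on exiting at $z_i$, arm $i$ stays in a thin tube around its route with probability bounded below. If all four arms do so and then continue with a quadruple in $G$, they survive. Hence $e^{-\xi t'}u=T_{t'}u\ge c(\delta)>0$ on $\Sigma_\delta$, which is (3.3).

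**Step 3: the leading eigenvalue is simple.** Put $z_0:=e^{-\xi s}$. By Step 1, $T_s$ has an eigenvalue of modulus $z_0$. For $|z|>z_0$, positivity gives $|(z-T_s)^{-1}f|\le\|f\|_\infty(|z|-T_s)^{-1}1$. So $z_0$ is itself a pole of the resolvent, say of order $d$. The operator
$$
\Pi:=\lim_{z\downarrow z_0}(z-z_0)^d(z-T_s)^{-1}
$$
is positive and non-zero, and $\Pi T_s=T_s\Pi=z_0\Pi$. If $d>1$ then $\Pi^2=0$. If $d=1$ then $\Pi$ projects onto the eigenspace. Put $h:=\Pi1$. Then $|\Pi f|\le\|f\|_\infty h$ for real $f$, so $h\neq0$.

An arm visits a given ball of radius $\delta e^s$, centered at radius $e^s$, with probability at most $C_s\delta$. Hence $T_s1_{\Sigma_\delta^c}\le C_s\delta$ for small $\delta$. For $u$ as in Step 2, (3.3) then gives $T_s1\le C(\delta)u+C_s\delta$. Applying $\Pi$, with $\delta$ small, we get
$$
\Pi u\ge ch\qquad\text{for some }c=c(u)>0. \tag{3.4}
$$
The choice $u=h$ shows that $\Pi^2\ne0$, so $d=1$.

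If $f$ is a real eigenfunction for $z_0$, then $|f|\le\|f\|_\infty h$. Let $a$ be minimal with $ah-f\ge0$. If $ah-f$ were non-zero, (3.4) would contradict the minimality of $a$. So the eigenspace is spanned by $h$.

**Step 4: conclusion.** Take $h$ for $s=1$. By simplicity, $T_th$ is a positive multiple of $h$. The factor is measurable and multiplicative in $t$, so $T_th=e^{-\xi t}h$.

Suppose $T_1$ had another eigenvalue of modulus $e^{-\xi}$. Its eigenspace is finite dimensional and invariant under the commuting operators $T_t$. So it contains $f\ne0$ with $T_tf=e^{(-\xi+ib)t}f$ for all $t$, where $b\ne0$. Step 3 with $s=2\pi/|b|$ makes $f$ a multiple of $h$, which is a contradiction.

The first assertion follows, with $\Pi f=\nu(f)h$. The second follows from $T_t1\ge T_th/\|h\|_\infty$ and (3.3). $\square$

## 4. Any two thickenings add proportional capacities

Let $X$ be the process of either model. Put $K_n:=\mathcal R_n$ in the lattice model and $K_n:=W[0,n]$ in the Brownian model, where $n$ may be real. For compact $A\ni0$, contained in $\Lambda$ in the lattice model, set
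$$
D_n(A):=\mathrm{Cap}(K_n+A)-\mathrm{Cap}(K_n).
$$

**Proposition 4.1.** *For every sufficiently large $p$, the following holds for all large $\lambda$. Given $0\in A\subset A'\subset\mathbb B(0,\lambda)$, there is $\rho=\rho_\lambda(A,A')\in[0,1]$ such that*
$$
E\,|D_n(A)-\rho D_n(A')|\le\lambda^{-10}n^\beta\qquad\text{for all }n\in[\lambda^p,\lambda^{3p}].
$$

### 4.1. A sum of local terms

Define the *cells* $X\langle s\rangle$, $1\le s\le\lceil n\rceil$, as $\{X_s\}$ in the lattice model and $X[s-1,s\wedge n]$ in the Brownian model. Let $dy$ be $\mathsf v$ times counting measure, or Lebesgue measure, respectively.

Let $\mathbb Q$ be the shift invariant law of a two-sided copy $Y$ of the process, with $Y_0$ distributed according to $dy$. Its cells $Y\langle t\rangle$, $t\in\mathbb Z$, are $\{Y_t\}$ or $Y[t-1,t]$. By time reversal and the last exit decomposition (see [PS78] for Brownian motion),
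$$
\mathrm{Cap}(V)=\mathbb Q(\text{the first cell of }Y\text{ meeting }V\text{ has index }0).
$$
For $V\subset V'$, split this event according to the first cell that meets $V'$, and shift that cell to index 0. This gives
$$
\mathrm{Cap}(V')-\mathrm{Cap}(V)=\mathbb Q(\text{the first cell meeting }V'\text{ has index }0,\ Y\text{ misses }V). \tag{4.1}
$$
Consequently $D_n(A)=\sum_sd_s(A)$, where $d_s(A):=\int P(H_{s,y}\mid X)\,dy$. Here $Y_0=X_s+y$, and $H=H_{s,y}$ is the event that:

1. $Y\langle0\rangle$ meets $X\langle s\rangle+A$;
2. $Y\langle t\rangle$ misses $X\langle s'\rangle+A$ whenever $t<0$, or $t=0$ and $s'<s$;
3. $Y\langle t\rangle$ misses $X\langle s'\rangle$ for all $t$ and $s'$.

Seen from $X_s$, the two halves of $X$ and the two halves of $Y$ are four independent arms. The $X$-arms have lengths $n_1,n_2\ge m=m_s:=\min(s-1,n-s)_+$.

Suppose $A\subset\mathbb B(0,\ell)$ with $\ell\ge\log n$. By condition 1, the values $|y|>2\ell$ contribute a negligible amount to $Ed_s$, and we discard them. Then $d_s\le C\ell^3$ and $H\subset\mathsf N(4\ell^2)$. Lemma 2.3 gives $Ed_s\lesssim\ell^5(m_s\vee1)^{-\xi/2}$. Since $\xi<2$,
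$$
ED_n(A)\lesssim\ell^5n^\beta. \tag{4.2}
$$

For Proposition 4.1 we take $\ell=\lambda$ and use the scales
$$
t_1=\lambda^{p_1},\quad t_2=\lambda^{p_2},\quad r_1=\lambda\sqrt{t_2},\quad r_2=e^kr_1\ \text{ with }\ k=\lceil p_3\log\lambda\rceil,\quad w=\lambda^{p_4},\quad\mu=\lambda^{p_5}.
$$
Each of $p_1,\dots,p_5,p$ is chosen large in terms of the preceding ones. The factors hidden in $\lesssim$ are then $\lambda^{o(1)}$.

For $m=m_s\ge\mu$, call a probability *small* if it is $O(\lambda^{-20}m^{-\xi/2})$. The probability that a $Y$-arm comes within $\lambda$ of an $X$-arm after time $n^{20}$ is $O(n^{-9})$. This is small, and we ignore that event.

Let $\mathcal G_s$ be the $\sigma$-field generated by the increments of $X$ outside the *window* $[s-w,s+w]$. The proof of the next lemma is deferred to Section 4.3.

**Lemma 4.2.** *There are numbers $c(A)\ge0$, depending only on $A$ and $\lambda$, with the following property. Let $n\in[\lambda^p,\lambda^{3p}]$ and $m_s\ge\mu$, and let $\varphi$ be $\mathcal G_s$-measurable with $|\varphi|\le1$. Then there is a number $\psi$, not depending on $A$ and non-negative if $\varphi=1$, such that*
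$$
|E[\varphi\,d_s(A)]-c(A)\psi|\le C\lambda^{-17}m_s^{-\xi/2}.
$$

### 4.2. Proof of Proposition 4.1

The indices with $m_s<\mu$ contribute at most $C\lambda^3\mu\le\lambda^{-11}n^\beta$, so we drop them. Note that $\sum_sm_s^{-\xi/2}\le Cn^\beta$.

If $c(A)\ge c(A')$, take $\rho=1$. Since $D_n(A')\ge D_n(A)$, it is enough to bound $E[D_n(A')-D_n(A)]$ from above, and Lemma 4.2 with $\varphi=1$ does so.

Otherwise take $\rho=c(A)/c(A')$. Choosing $\varphi$ to be the sign of the conditional expectation below, we get
$$
E\,\big|E[d_s(A)-\rho\,d_s(A')\mid\mathcal G_s]\big|\le C\lambda^{-17}m_s^{-\xi/2}. \tag{4.3}
$$
Split the indices into their $\mu$ residue classes modulo $\mu$. For a class $I$, let $\mathcal G^I$ be generated by the increments outside all the windows of $I$. Then $\mathcal G^I\subset\mathcal G_s$ for $s\in I$, so (4.3) also holds with $\mathcal G^I$. It remains to show, for $d_s=d_s(A)$ and for $d_s=d_s(A')$, that
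$$
\sum_IE\,\Big|\sum_{s\in I}\big(d_s-E[d_s\mid\mathcal G^I]\big)\Big|\le C\lambda^{-11}n^\beta. \tag{4.4}
$$

Let $\hat d_s$ be the conditional expectation of $d_s$ given $\mathcal G^I$ and the increments in the window of $s$. Let $X'$ be obtained from $X$ by resampling the increments in all other windows of $I$. By Jensen's inequality and symmetry,
$$
E|d_s-\hat d_s|\le2\int P(H\text{ holds for }X\text{ but not for }X')\,dy .
$$
The arms of $X$ and $X'$ agree up to time $\mu/2$. By time $u\ge\mu/2$, a duration of at most $4wu/\mu$ has been resampled. Up to a negligible event, the arms then differ by at most $\lambda\sqrt{wu/\mu}$.

If $H$ holds for $X$ but not for $X'$, then an arm of $X'$ comes within $\lambda$ of $Y$ at a time $u\ge\mu/2$. So the original arms satisfy $\mathsf N(4\lambda^2)\cap\mathsf{Near}(\mu/2,\,2\lambda\sqrt{w/\mu})$. By Lemma 2.3 this probability is small when $p_5$ is large. Thus $\sum_sE|d_s-\hat d_s|\le C\lambda^{-17}n^\beta$.

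Given $\mathcal G^I$, the variables $\hat d_s$, $s\in I$, are independent. They lie in $[0,C\lambda^3]$ and have means $E[d_s\mid\mathcal G^I]$. By Cauchy–Schwarz and (4.2),
$$
\sum_IE\,\Big|\sum_{s\in I}\big(\hat d_s-E[d_s\mid\mathcal G^I]\big)\Big|\le\sum_I\Big(C\lambda^3\sum_{s\in I}Ed_s\Big)^{1/2}\lesssim(\mu\lambda^8n^\beta)^{1/2}.
$$
Since $\beta>0$, this is at most $\lambda^{-11}n^\beta$ for large $p$. This proves (4.4) and the proposition. $\square$

### 4.3. Proof of Lemma 4.2

Fix $y$ with $|y|\le2\lambda$.

**Step 1: passing to Brownian arms.** In the lattice model, couple each arm to a Brownian arm with the same starting point. Apply (2.1) independently to the increments on $[0,t_2]$, on $[t_2,w]$ and on $[w,n^{20}]$, and let the first of these couplings depend only on $\lambda$. Up to a negligible event, coupled arms stay within $\lambda/2$ of each other. In the Brownian model use the arms themselves.

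Let $H^0$ be the event given by conditions 1–3 restricted to the cells with $|t|<t_2$ and $|s'-s|<t_2$. It depends only on the first time block. Let $\mathcal E$ be the event that the Brownian arms do not meet at any pair of times with $u\vee v\ge t_1$. We compare $H$ with $H^0\cap\mathcal E$.

- If $H$ holds and $\mathcal E$ fails, the original arms satisfy $\mathsf N(4\lambda^2)\cap\mathsf{Near}(t_1,2\lambda/\sqrt{t_1})$. By Lemma 2.3 this has small probability when $p_1$ is large.
- If $H^0\cap\mathcal E$ holds and $H$ fails, the original arms come within $\lambda$ of each other at times with $u\vee v\ge t_2/2$. So the Brownian arms satisfy $\mathsf N(t_1)\cap\mathsf{Near}(t_2/2,\sqrt{2t_1/t_2})$. This has small probability when $p_2$ is large.

Hence $H$ may be replaced by $H^0\cap\mathcal E$. From now on all arms are Brownian.

**Step 2: removing the dependence on elapsed time.** Continue $X^i[0,w]$ by fresh Brownian increments, and let $\sigma_i$ be the time at which this continued path reaches radius $r_2$. Let $\hat X^i$ follow the continued path up to time $\sigma_i+w$, and then follow the increments that $X^i$ has on $[w,n_i]$. Then $\hat X^i$ is a Brownian motion, run for time $n_i+\sigma_i$, which agrees with $X^i$ on $[0,w]$.

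Up to a negligible event, $\sigma_i\le\lambda r_2^2$ and $|\hat X^i_u-X^i_{u\wedge n_i}|\le2\lambda r_2$ for all $u$. Let $\hat{\mathcal E}$ be the event $\mathcal E$ for the new arms. If exactly one of $\mathcal E$ and $\hat{\mathcal E}$ holds, the corresponding arms, cut at times $n_i$, satisfy $\mathsf N(t_1)\cap\mathsf{Near}(w,2\lambda r_2/\sqrt w)$. This has small probability when $p_4$ is large. So $\mathcal E$ may be replaced by $\hat{\mathcal E}$.

**Step 3: applying the spectral gap.** Let $J$ be the event that:

- $H^0$ holds;
- no arm reaches radius $r_1$ by time $t_2$;
- the arms stopped at radius $r_1$ do not meet at times with $u\vee v\ge t_1$.

The second requirement fails with negligible probability. Let $\gamma$ be the state formed by these stopped arms, scaled by $1/r_1$. The joint law of $(1_J,\gamma)$ does not depend on $n$, $s$ or $\varphi$.

Given a state $\gamma'$, dilate it by $r_2$ and continue its arms as follows. The $Y$-arms run forever. Each $X$-arm runs for time $w$ and then follows the increments of $X^i$ on $[w,n_i]$. Put $F(\gamma'):=E[\varphi;\text{ survival}]$. This function does not depend on $A$ or $y$.

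The variable $\varphi$ and the increments after time $w$ are jointly independent of the first two time blocks and of the fresh increments. The strong Markov property at radii $r_1$ and $r_2$ therefore gives, up to a negligible error,
$$
E[\varphi;\,H^0\cap\hat{\mathcal E}]=E[1_J\,T_kF(\gamma)]. \tag{4.5}
$$

To bound $\|F\|$, put $R:=\sqrt m/\log n$. The probability $\epsilon_n$ that an $X$-arm ends before reaching radius $R$ is negligible. Thus $\|F\|_\infty\le q(\log(R/r_2))+\epsilon_n$. By (3.1),
$$
\mathrm{osc}_jF\le8e^{-j}q(\log(R/r_2))+\min(\epsilon_n,4e^{-j}).
$$
It follows that $\|F\|\lesssim(r_2^2/m)^{\xi/2}$.

By Proposition 3.1, the right side of (4.5) equals $e^{-\xi k}E[1_Jh(\gamma)]\,\nu(F)$, with an error
$$
\lesssim e^{-(\xi+c_0)k}(r_2^2/m)^{\xi/2}=r_1^\xi\,e^{-c_0k}\,m^{-\xi/2}.
$$
This is small when $p_3$ is large. Integrating over $|y|\le2\lambda$ proves the lemma, with
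$$
\psi:=\nu(F),\qquad c(A):=e^{-\xi k}\int E[1_Jh(\gamma)]\,dy.\qquad\square
$$

## 5. The Wiener sausage: Proof of Theorem 1.1

Put $e(\varepsilon):=ED(\varepsilon)$. For $n=\varepsilon^{-2}$, scaling identifies $D_n(\mathbb B(0,x))$ with $\sqrt n\,D(x\varepsilon)$, jointly in $x$. We first determine the exponent of $e(\varepsilon)$.

**Lemma 5.1.** *As $\varepsilon\downarrow0$, $e(\varepsilon)=\varepsilon^{\omega+o(1)}$.*

*Proof.* We must show that $ED_n=n^{\beta+o(1)}$, where $D_n:=D_n(\mathbb B(0,1))$. The upper bound is (4.2) with $\ell=\log n$.

For the lower bound, put $K:=W[0,n]$ and $K^+:=K+\mathbb B(0,1)$. Let $u(x)$ be the probability that an independent Brownian motion from $x$ misses $K$, and let $\Theta$ be the time $Y$ spends in $K^+$. By the shift invariance of $\mathbb Q$,
$$
Z:=\int_{K^+}u(x)^2dx=\mathbb Q\big[\Theta;\ \text{the first cell meeting }K^+\text{ has index }0,\ Y\text{ misses }K\big].
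$$
Fix $\theta>0$, and apply Lemma 2.1 to pieces of $K$ of duration $n^\theta$. Outside an event of probability $n^{-10}$, Brownian motion from any point of $K^+$ hits $K$ within time $n^\theta$ with probability at least $1/2$. The paths counted above with $\Theta>jn^\theta$ then have $\mathbb Q$-measure at most $2^{-j}\mathrm{Cap}_W(K^+)$. Together with (4.1), this gives $EZ\le n^{2\theta}ED_n+o(1)$.

We now bound $EZ$ from below. Up to a negligible event, $W$ spends time at most $(\log n)^2$ in every unit ball that it visits before time $n$. On this event,
$$
Z\ge(\log n)^{-2}\int_0^nds\int_{1/2\le|y|\le1}u(W_s+y)^2\,dy .
$$
Here $E\,u(W_s+y)^2$ is the probability that two infinite $Y$-arms from $y$ avoid two $X$-arms from $0$, of lengths $s$ and $n-s$.

With probability bounded below, four arms with these starting points reach radius 2 without meeting, in a state that lies in $\Sigma_\delta$ after scaling, for a fixed $\delta>0$. By Proposition 3.1 they then reach radius $R:=2\sqrt n\log n$ without meeting with probability at least $cR^{-\xi}$. Up to a negligible event, the $X$-arms stay in $\mathbb B(0,R/2)$ until time $n$. After reaching radius $R$, each $Y$-arm avoids that ball with probability $1/2$.

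Hence $E\,u(W_s+y)^2\ge cR^{-\xi}$, and $EZ\ge n^{\beta-o(1)}$. Since $\theta$ is arbitrary, the lemma follows. $\square$

*Proof of Theorem 1.1.* Fix $p\ge20$ for which Proposition 4.1 holds in the Brownian model. Apply it to $A=\mathbb B(0,x)$ and $A'=\mathbb B(0,1)$, with $x\in[1/2,1)$. We obtain $\rho_\lambda(x)$ such that
$$
E\,|D(x\varepsilon)-\rho_\lambda(x)D(\varepsilon)|\le\lambda^{-10}\varepsilon^\omega\qquad\text{whenever }\varepsilon^{-2}\in[\lambda^p,\lambda^{3p}]. \tag{5.1}
$$
For such $\varepsilon$ and large $\lambda$, Lemma 5.1 gives $\lambda^{-1}\le\varepsilon^{-\omega}e(\varepsilon)\le\lambda$. Hence
$$
|e(x\varepsilon)/e(\varepsilon)-\rho_\lambda(x)|\le\lambda^{-9}.
$$
The ranges of $\varepsilon$ for $\lambda$ and for $\lambda'\in[\lambda,2\lambda]$ overlap, so $|\rho_\lambda(x)-\rho_{\lambda'}(x)|\le2\lambda^{-9}$. Thus $\rho_\lambda(x)$ is within $C\lambda^{-9}$ of a limit $\rho(x)$, and $e(x\varepsilon)/e(\varepsilon)\to\rho(x)$. Along $\varepsilon=x^j$, Lemma 5.1 forces $\rho(x)=x^\omega$.

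Now take $\lambda=\varepsilon^{-2/p}$ in (5.1). Uniformly in $x$,
$$
E\,|(x\varepsilon)^{-\omega}D(x\varepsilon)-\varepsilon^{-\omega}D(\varepsilon)|\le C\lambda^{-8}=C\varepsilon^{16/p}.
$$
So $\varepsilon^{-\omega}D(\varepsilon)$ converges in $L^1$ to some $M\ge0$, at the stated rate with $\delta=16/p$. If $EM$ were zero, then $e(\varepsilon)\le C\varepsilon^{\omega+\delta}$, contrary to Lemma 5.1.

By Borel–Cantelli, the convergence is almost sure along $\varepsilon_j=j^{-p}$. It extends to all $\varepsilon$ because $D$ is monotone and $\varepsilon_{j+1}/\varepsilon_j\to1$. $\square$

## 6. Random walk: Proof of Theorem 1.2

Fix $p\ge20$ for which Proposition 4.1 holds in both models, and use this $p$ in Section 5. Put $B_r:=\Lambda\cap\mathbb B(0,r)$ and $b:=(\log n)^3$. The plan is to compare a thick range with a Wiener sausage, and then to remove the thickening with Proposition 4.1.

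### 6.1. Thick ranges

For $V\subset\Lambda$ and compact $K$, both contained in $\mathbb B(0,n^2)$, we claim that
$$
\begin{aligned}
\mathrm{Cap}(V)&\le\mathrm{Cap}_W(V+\mathbb B(0,b))+O(1/n),\\
\mathrm{Cap}_W(K)&\le\mathrm{Cap}\big(\Lambda\cap(K+\mathbb B(0,b))\big)+O(1/n).
\end{aligned} \tag{6.1}
$$
Indeed, the Green's function of the walk is $\frac{3\mathsf v}{2\pi|x|}(1+O(|x|^{-1}))$ by [LL10, Thm. 4.3.1]. So in both models, the capacity of such a set is $2\pi|z|/3$ times its hitting probability from a point $z\in\Lambda$ with $|z|\asymp n^{10}$, up to an error $O(n^{-6})$. Visits after time $n^{100}$ have probability $O(n^{-40})$. Until that time, (2.1) keeps the two processes within $b$ of each other, up to a negligible event. This proves (6.1).

Under the coupling of Theorem 1.2, the sets $\mathcal R_n$ and $W[0,n]$ are within Hausdorff distance $b$, except with probability $2n^{-10}$. Hence, for $2b\le r\le n$ and up to errors $O(1/n)$ in $L^1$,
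$$
\mathrm{Cap}_W\big(W[0,n]+\mathbb B(0,r-2b)\big)\le\mathrm{Cap}(\mathcal R_n+B_r)\le\mathrm{Cap}_W\big(W[0,n]+\mathbb B(0,r+2b)\big). \tag{6.2}
$$

Let $\lambda$ be large and $n\in[\lambda^p,\lambda^{3p}]$. Write $Z\approx Z'$ if $E|Z-Z'|\le C\lambda^{-\beta}n^\beta$. By Theorem 1.1 and scaling, for $r\le2\lambda$,
$$
E\,\big|\mathrm{Cap}_W(W[0,n]+\mathbb B(0,r))-\mathrm{Cap}_W(W[0,n])-r^\omega M_n\big|\le Cr^\omega(r/\sqrt n)^{16/p}n^\beta\le C\lambda^{-1}n^\beta .
$$
Since $\omega=1-2\beta<1$, for $r\in[\lambda/2,\lambda]$ we have $(r\pm2b)^\omega=r^\omega+O(b\lambda^{-2\beta})$. Thus (6.2) yields
$$
\mathrm{Cap}(\mathcal R_n+B_r)\approx\mathrm{Cap}_W(W[0,n])+r^\omega M_n,\qquad r\in[\lambda/2,\lambda]. \tag{6.3}
$$

### 6.2. Removing the thickening

By (6.2), $E\,\mathrm{Cap}(\mathcal R_n+B_{2b})\ge E\,\mathrm{Cap}_W(W[0,n])-O(1/n)$. By (4.2), $ED_n(B_{2b})\lesssim n^\beta$. Combining these with (6.3), we get
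$$
ED_n(B_\lambda)\le C\lambda^\omega n^\beta. \tag{6.4}
$$
Let $\rho':=\rho_\lambda(B_{\lambda/2},B_\lambda)$. By Proposition 4.1 and (6.3),
$$
(1-\rho')D_n(B_\lambda)\approx D_n(B_\lambda)-D_n(B_{\lambda/2})\approx(1-2^{-\omega})\lambda^\omega M_n .
$$
Take expectations. By (6.4) and $EM>0$, the factor $1-\rho'$ is bounded away from zero. Hence $D_n(B_\lambda)\approx a_\lambda M_n$, where $a_\lambda:=(1-2^{-\omega})\lambda^\omega/(1-\rho')$.

By translation invariance we may assume $0\in A$. For $A\subset B_\lambda$, Proposition 4.1 gives $D_n(A)\approx\rho_\lambda(A,B_\lambda)\,a_\lambda M_n$. Moreover,
$$
\mathrm{Cap}(\mathcal R_n+A)=\mathrm{Cap}(\mathcal R_n+B_\lambda)-D_n(B_\lambda)+D_n(A).
$$
Therefore, uniformly in $A\subset B_\lambda$,
$$
\mathrm{Cap}(\mathcal R_n+A)\approx\mathrm{Cap}_W(W[0,n])+\kappa_\lambda(A)M_n,\qquad\kappa_\lambda(A):=\lambda^\omega-\big(1-\rho_\lambda(A,B_\lambda)\big)a_\lambda . \tag{6.5}
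$$
The constant $\kappa_\lambda(A)$ does not depend on $n\in[\lambda^p,\lambda^{3p}]$. For $\lambda'\in[\lambda,2\lambda]$, take expectations in (6.5) at a value of $n$ common to both ranges. This gives $|\kappa_\lambda(A)-\kappa_{\lambda'}(A)|\le C\lambda^{-\beta}$. So $\kappa_\lambda(A)$ is within $C\lambda^{-\beta}$ of a limit $\kappa(A)$.

Choosing $\lambda=n^{1/p}$ proves (1.3) with $\delta=\beta/p$. Since we may take $\rho_\lambda(B_\lambda,B_\lambda)=1$, we also get $\kappa(B_r)=r^\omega+O(r^{-\beta})$.

### 6.3. Strict monotonicity

By (1.3), $\kappa$ is non-decreasing under inclusion. For finite $V\subset\Lambda$, let $V_k$ be the sum of $V$ and $k$ copies of $U$. Let $u_V(x)$ be the probability that the walk from $x$ is never in $V$, and let $e_V(x):=P^x(\tau_V=\infty)$. By (4.1),
$$
\mathrm{Cap}(V_k)-\mathrm{Cap}(V)\le\mathsf v\sum_{x\in V_k\setminus V}u_V(x)^2\le C_k\,\mathsf v\sum_{x'\in V}e_V(x')^2 .
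$$
The second inequality holds because each $x\in V_k\setminus V$ is reached from some $x'\in V$ in at most $k$ steps without returning to $V$, so that $e_V(x')\ge c^ku_V(x)$.

On the other hand, $(\mathrm{Cap}(V_1)-\mathrm{Cap}(V))/\mathsf v$ is the Dirichlet energy of $u_V-u_{V_1}$. Keep only the edges leaving $V$, on which $u_{V_1}$ vanishes. By Jensen's inequality, they contribute at least $\sum_{x'\in V}e_V(x')^2$. Thus
$$
\mathrm{Cap}(V_k)-\mathrm{Cap}(V)\le C_k\big(\mathrm{Cap}(V_1)-\mathrm{Cap}(V)\big).
$$
Apply this to $V=\mathcal R_n+A$, take expectations and let $n\to\infty$. We obtain
$$
\kappa(A_k)-\kappa(A)\le C_k\big(\kappa(A+U)-\kappa(A)\big).
$$
For any $r$, the set $A_k$ contains $B_r$ once $k$ is large, and $\kappa(B_r)\to\infty$. So the left side is positive for large $k$, and $\kappa(A+U)>\kappa(A)$. This completes the proof of Theorem 1.2. $\square$

## References

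- [ASS18] A. Asselah, B. Schapira and P. Sousi. Capacity of the range of random walk on $\mathbb Z^d$. *Trans. Amer. Math. Soc.* 370 (2018).
- [ASS19] A. Asselah, B. Schapira and P. Sousi. Capacity of the range of random walk on $\mathbb Z^4$. *Ann. Probab.* 47 (2019).
- [BL90] K. Burdzy and G. F. Lawler. Non-intersection exponents for Brownian paths. Part I. *Probab. Theory Related Fields* 84 (1990).
- [CW87] M. E. Cates and T. A. Witten. Diffusion near absorbing fractals: harmonic measure exponents for polymers. *Phys. Rev. A* 35 (1987).
- [Ch17] Y. Chang. Two observations on the capacity of the range of simple random walks on $\mathbb Z^3$ and $\mathbb Z^4$. *Electron. Commun. Probab.* 22 (2017).
- [DO24] A. Dembo and I. Okada. Capacity of the range of random walk: The law of the iterated logarithm. *Ann. Probab.* 52 (2024); arXiv:2208.02184.
- [DRSK02] B. Dünweg, D. Reith, M. Steinhauser and K. Kremer. Corrections to scaling in the hydrodynamic properties of dilute polymer solutions. *J. Chem. Phys.* 117 (2002).
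- [GLLLL] Y. Gao, X. Li, Y. Li, R. Liu and X. Liu. A boundary Harnack principle and its application to analyticity of 3D Brownian intersection exponents. arXiv:2411.14921.
- [GPS13] C. Garban, G. Pete and O. Schramm. Pivotal, cluster, and interface measures for critical planar percolation. *J. Amer. Math. Soc.* 26 (2013).
- [HLLS22] N. Holden, G. F. Lawler, X. Li and X. Sun. Minkowski content of Brownian cut points. *Ann. Inst. Henri Poincaré Probab. Stat.* 58 (2022).
- [JO68] N. C. Jain and S. Orey. On the range of random walk. *Israel J. Math.* 6 (1968).
- [La89] G. F. Lawler. Intersections of random walks with random sets. *Israel J. Math.* 65 (1989).
- [La96] G. F. Lawler. Cut times for simple random walk. *Electron. J. Probab.* 1 (1996).
- [La98] G. F. Lawler. Strict concavity of the intersection exponent for Brownian motion in two and three dimensions. *Math. Phys. Electron. J.* 4 (1998).
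- [LL10] G. F. Lawler and V. Limic. *Random Walk: A Modern Introduction.* Cambridge Univ. Press, 2010.
- [LSW02] G. F. Lawler, O. Schramm and W. Werner. Analyticity of intersection exponents for planar Brownian motion. *Acta Math.* 189 (2002).
- [LV12] G. F. Lawler and B. Vermesi. Fast convergence to an invariant measure for non-intersecting 3-dimensional Brownian paths. *ALEA* 9 (2012).
- [PS78] S. C. Port and C. J. Stone. *Brownian Motion and Classical Potential Theory.* Academic Press, 1978.
- [S20] B. Schapira. Capacity of the range in dimension 5. *Ann. Probab.* 48 (2020).
- [SLLLD] Q. Shi, R. Liu, X. Li, M. Li and Y. Deng. Intersection exponents of simple random walks in two and three dimensions. arXiv:2609.25968.
- [Z98] A. Yu. Zaitsev. Multidimensional version of the results of Komlós, Major and Tusnády for vectors with finite exponential moments. *ESAIM Probab. Stat.* 2 (1998).
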